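\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Foldings of random words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics, for large rank, of the rate at which the
conjugation-invariant norm of a random word in a free group grows. The main
step is a bound on the speed of convergence to this rate which is uniform in
the alphabet.
\end{abstract}
\maketitle

\section{Introduction}

We study how many letters must be erased from a random word in a free group to
make it trivial. The least such number is the \emph{cancellation norm} of the
word. It equals the length of the word with respect to the set of all
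conjugates of the generators and their inverses, see \cite{bgkm}, \cite{gk}.
Gadgil and Krishnapur \cite{gk} showed that in the free group of rank $k\geq 2$
the expected norm of a random word of length $n$ is $(\lambda_k+o(1))n$, where
$0<\lambda_k<1$. They estimated $\lambda_k$ from both sides and left its value
open. We determine its behaviour for large $k$:
$$\lambda_k=1-\frac{\gamma}{\sqrt k}+O\big(k^{-3/5}\sqrt{\log k}\,\big).$$
The constant $\gamma$ has a geometric meaning: among $N$ random chords of a
circle, the largest family of pairwise disjoint chords has about $\gamma\sqrt N$
members. We prove that $2.12<\gamma<3.58$. We do not obtain a closed formula for
$\gamma$ or for any individual $\lambda_k$.

The problem can be stated without groups. The letters which are not erased cancel
in pairs, and these pairs do not cross. We call such a system of pairs a
\emph{folding}. Foldings form the simplest model of the secondary structure of
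RNA \cite{npgk}. Their dependence on the size of the alphabet has been
considered in \cite{vtn}, \cite{vl}. Our results hold for every finite alphabet
with an involution.

The closest known theorem concerns the longest common subsequence of two random
words of length $n$ in $q$ letters. Kiwi, Loebl, and Matou\v sek \cite{klm}
proved the conjecture of Sankoff and Mainville that its length is about
$2n/\sqrt q$ for large $q$. They cut the words into blocks in which few letters
repeat, and compare a pair of blocks with a random permutation. We follow the same
plan, with chord diagrams in place of permutations. The new point is that a
folding may branch on every scale, so that it is not described by a sequence of
pairs of blocks.

We deal with the branching by removing factors from the word one after another.
This splits any folding into foldings of short subwords, and there are few
possible splittings. As a result, if $f_n$ is the expected size of a largest
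folding and $\mu=\lim f_n/n$, then
$$0\leq \mu n-f_n\leq 17\sqrt{\mu n\log 2n}$$
for every alphabet and every $n$. This is a counterpart for foldings of a theorem
of Alexander \cite{al} on common subsequences. The factor $\mu$ under the root
is what allows the alphabet to grow.

Section 2 contains the combinatorics of foldings, and Section 3 the proof of the
last inequality. In Section 4 we compare words with chord diagrams and construct
$\gamma$. We estimate $\gamma$ in Section 5 and return to free groups in
Section 6.

In what follows $\A$ is a set of $q\geq 2$ letters with an involution
$a\mapsto\bar a$, which may have fixed points. Logarithms are natural. The symbol
$C$ stands for positive absolute constants, not always the same. The constants
implied by $O(\cdot)$ are also absolute.

\section{Foldings and dissections}

\subsection{Foldings}\label{fold}
A \emph{chord} is a pair of real numbers $s<t$, its \emph{ends}. Two chords
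$(s,t)$ and $(s',t')$ \emph{cross} if $s<s'<t<t'$ or $s'<s<t'<t$. A family of
chords is \emph{planar} if no two of them cross or have a common end.

Let $w=w_1\cdots w_n$ be a word in the alphabet $\A$. A \emph{chord of $w$} is a
pair of positions $i<j$ such that $w_j=\bar w_i$. A \emph{folding} of $w$ is a
planar family of chords of $w$. Denote by $f(w)$ the largest number of chords in
a folding of $w$. For instance, if $a,\bar a,b,\bar b$ are distinct, then
$f(ab\bar b\bar a)=2$ and $f(ab\bar a\bar b)=1$. For any words $u,v$ we have
$f(uv)\geq f(u)+f(v)$.

Let $w^{(i)}$ be the word obtained from $w$ by erasing the $i$-th letter. Then
\begin{equation}\label{selfb}
0\leq f(w)-f(w^{(i)})\leq 1,\qquad
\sum_{i=1}^n\big(f(w)-f(w^{(i)})\big)^2\leq 2f(w).
\end{equation}
The first formula is clear. To obtain the second, fix a largest folding of $w$
and note that $f(w^{(i)})=f(w)$ unless $i$ is one of its $2f(w)$ ends.

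\subsection{Closed factors}
Fix a folding of $w$. A non-empty interval of positions is \emph{closed} if it
contains both or none of the ends of each chord of the folding. From now on $m$
is an integer $\geq 3$.

\begin{lemma}\label{closed}
If $n>m$, then there is a closed interval with at least $m/2$ and at most $m$
elements.
\end{lemma}

\begin{proof}
The whole set of positions is closed. Let $I$ be a shortest closed interval with
more than $m$ elements. If the first and last elements of $I$ form a chord of the
folding, then removing them leaves a closed interval with at least $m-1$ elements.
Otherwise $I$ is a disjoint union of two closed intervals: cut it after its first
element if this element is not an end, and after the partner of this element if
it is. One of these two intervals has more than $m/2$ elements. In both cases the
interval found is shorter than $I$ and therefore has at most $m$ elements.
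\end{proof}

This lemma is a form of the standard separator argument for derivation trees,
cf.\ \cite{lsh}.

\subsection{Dissections}
Let us remove from $\{1,\dots,n\}$ an interval, then an interval of the remaining
ordered set, and so on until nothing is left. The removed sets form a partition of
$\{1,\dots,n\}$. We call this partition an \emph{$m$-dissection} if all its parts
have at most $m$ elements and all of them, except possibly the last one removed,
have at least $m/2$ elements. For a part $P$, denote by $w_P$ the word formed by
the letters $w_i$ with $i\in P$, in their natural order.

For example, the word $w=abc\bar c\bar b a\bar a\bar a$ has the folding
$(1,8),(2,5),(3,4),(6,7)$. Removing the closed interval $P=\{2,3,4,5\}$ and then
$Q=\{1,6,7,8\}$, we obtain a $4$-dissection with $w_P=bc\bar c\bar b$ and
$w_Q=aa\bar a\bar a$.

\begin{lemma}\label{diss}
{\rm (i)} For every word $w$ of length $n\geq1$ there is an $m$-dissection such
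that $f(w)\leq\sum_P f(w_P)$, where $P$ runs over its parts.

{\rm (ii)} If $m$ divides $n$, then the number of $m$-dissections of
$\{1,\dots,n\}$ is at most $m^{6n/m}$.
\end{lemma}

\begin{proof}
(i) Take a largest folding of $w$. If $n>m$, remove an interval provided by
Lemma \ref{closed}. The chords outside this interval form a folding of the
remaining word, so that we can repeat. When at most $m$ positions are left, take
them as the last part. Both ends of each chord lie in the same part $P$, and the
chords lying in $P$ form a folding of $w_P$.

(ii) A dissection has at most $2n/m+1\leq r$ parts, where $r=3n/m$. Call the
interval $[\min P,\max P]$ the \emph{hull} of the part $P$. If $P$ is removed
before $Q$, then the hull of $P$ contains no element of $Q$. Hence it is either
disjoint from the hull of $Q$ or lies in its interior. It follows that each
position belongs to the part whose hull is the smallest hull containing this
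position.

Write an opening bracket before the minimum of each part and a closing bracket
after its maximum. The hulls are the intervals between matching brackets. Thus
the dissection is determined by the set of minima and the set of maxima. The number
of possibilities for each of these two sets is at most
$$\sum_{j\leq r}\binom nj\leq (en/r)^r=(em/3)^r\leq m^{3n/m}.\qedhere$$
\end{proof}

\section{Random words}

\subsection{The folding rate}
A \emph{random word} has independent letters, uniformly distributed in $\A$. Set
$f_n=\EE f(w)$, where $w$ is a random word of length $n$. Then
$f_{n+n'}\geq f_n+f_{n'}$, $f_n\leq n/2$, and $f_2=1/q$. Therefore the limit
$$\mu=\mu(\A)=\lim_{n\to\infty}f_n/n=\sup_{n\geq1} f_n/n$$
exists and $0<\mu\leq 1/2$. We call it the \emph{folding rate} of $\A$.

\subsection{Moments}
We shall use two standard inequalities, see \cite[Theorems 3.1 and 6.6]{blm}. Let
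$Z$ be a bounded function of $n$ independent random variables. For each $i$, let
$Z_i$ be a bounded function of these variables not depending on the $i$-th one.
Then
\begin{equation}\label{es}
\Var Z\leq\sum_i\EE(Z-Z_i)^2
\end{equation}
and, for all real $t$,
\begin{equation}\label{ls}
t\,\EE(Ze^{tZ})-\EE e^{tZ}\,\log\EE e^{tZ}
\leq\sum_i\EE\Big(e^{tZ}\,\psi\big(t(Z-Z_i)\big)\Big),
\end{equation}
where $\psi(y)=e^{-y}+y-1$. The next lemma is the usual application of these
inequalities to a self-bounding function, cf.\ \cite[Chapter 6]{blm}.

\begin{lemma}\label{mom}
For a random word $w$ of length $n$ and for $0<t<1$,
$$\Var f(w)\leq 2f_n,\qquad \log\EE e^{tf(w)}\leq\frac{t}{1-t}\,f_n.$$
\end{lemma}

\begin{proof}
Take $Z=f(w)$ and $Z_i=f(w^{(i)})$. The first claim follows from (\ref{selfb})
and (\ref{es}). Set $G(t)=\log\EE e^{tZ}$. Since $\psi(y)\leq y^2/2$ for
$y\geq0$, Formulas (\ref{selfb}) and (\ref{ls}) give $tG'-G\leq t^2G'$, that is,
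$(G/t)'\leq G'$. As $t\to0$, we have $G(t)\to 0$ and $G(t)/t\to f_n$. Integrating,
we obtain $G(t)/t-f_n\leq G(t)$, which is the second claim.
\end{proof}

\subsection{Speed of convergence}
Set $\rho_m=\max_{1\leq j\leq m}f_j/j$. This number involves only words of length
at most $m$.

\begin{theor}\label{speed}
For every alphabet and every $m\geq3$,
$$\sqrt{\rho_m}\leq\sqrt\mu\leq\sqrt{\rho_m}+\sqrt{\frac{6\log m}{m}}.$$
\end{theor}

\begin{proof}
The left inequality is clear. Let $w$ be a random word whose length $n$ is
divisible by $m$, and let $0<t<1$. For a fixed $m$-dissection, the words $w_P$
are independent random words and $\sum_P f_{|P|}\leq\rho_m n$. By
Lemma \ref{mom},
$$\EE\exp\Big(t\sum_Pf(w_P)\Big)\leq\exp\Big(\frac{t\rho_mn}{1-t}\Big).$$
We sum over all $m$-dissections. Jensen's inequality and Lemma \ref{diss} yield
$$e^{tf_n}\leq\EE e^{tf(w)}\leq m^{6n/m}\exp\Big(\frac{t\rho_mn}{1-t}\Big).$$
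Set $\eta=(6\log m)/m$. Taking logarithms and letting $n\to\infty$, we obtain
$$\mu\leq\frac{\rho_m}{1-t}+\frac\eta t.$$
For $t=\sqrt\eta/(\sqrt{\rho_m}+\sqrt\eta)$ the right-hand side is
$(\sqrt{\rho_m}+\sqrt\eta)^2$.
\end{proof}

\begin{corol}\label{defect}
For every alphabet and every $n\geq1$,
$$0\leq\mu n-f_n\leq17\sqrt{\mu n\log2n}.$$
\end{corol}

\begin{proof}
The numbers $\delta_n=\mu n-f_n$ are non-negative, $\delta_0=0$, and
$\delta_{n+n'}\leq\delta_n+\delta_{n'}$. We use induction on $n$. If $n\leq2$,
then $\mu n\leq1$ and $\delta_n\leq\mu n\leq\sqrt{\mu n}$, which suffices.

Let $n\geq3$, and let $j\leq n$ be the largest index such that $f_j/j=\rho_n$.
Since $f_{2j}\geq2f_j$, we have $j>n/2$. By Theorem \ref{speed},
$$\delta_j=j(\mu-\rho_n)\leq2n\sqrt\mu\,(\sqrt\mu-\sqrt{\rho_n})
\leq2\sqrt{6\mu n\log n}.$$
By the induction hypothesis, $\delta_{n-j}\leq17\sqrt{\mu(n/2)\log n}$. It
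remains to add these inequalities and to note that $2\sqrt6+17/\sqrt2<17$.
\end{proof}

\section{Chord diagrams}

\subsection{Random diagrams}
A \emph{diagram} is a finite family of chords without common ends. For a diagram
$D$, denote by $\alpha(D)$ the size of its largest planar subfamily. This number
depends only on the order of the ends, that is, on the induced pairing of
$\{1,\dots,2N\}$, where $N$ is the number of chords. A \emph{random diagram} is
one for which all $(2N-1)!!$ pairings are equally likely. It can be obtained by
taking $N$ independent chords, each joining two independent uniform points of a
segment. Set $a_N=\EE\alpha(D)$ for such a diagram. For instance, $a_0=0$,
$a_1=1$, and $a_2=5/3$.

\begin{lemma}\label{lip}
For all $N\geq1$ and $M\geq0$,
$$a_N\leq7\sqrt N,\qquad|a_M-a_N|\leq\frac{7\,|M-N|}{\sqrt N}.$$
\end{lemma}

\begin{proof}
Planar pairings are counted by the Catalan numbers. Therefore $j$ given chords
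form a planar family with probability $2^j/(j+1)!$. The probability that
$\alpha(D)\geq j$ is thus at most
$$\binom Nj\frac{2^j}{j!}\leq\Big(\frac{2e^2N}{j^2}\Big)^j.$$
This is at most $2^{-j}$ for $j\geq6\sqrt N$. Summing over $j\geq 1$, we obtain
$a_N\leq6\sqrt N+1\leq7\sqrt N$.

Keep $K$ of the $K'\geq K$ chords of a random diagram, chosen at random. The
result is a random diagram, and it retains on average the fraction $K/K'$ of a
largest planar subfamily. Hence $a_K$ is non-decreasing in $K$ and $a_K/K$ is
non-increasing. Consequently $a_M$ lies between $a_N$ and $Ma_N/N$. This gives
the second claim.
\end{proof}

\subsection{The diagram of a word}
A chord of a word $w$ is \emph{isolated} if it has no common end with any other
chord of $w$. The isolated chords form a diagram $D(w)$. If $w$ is short in
comparison with $q$, then most of its chords are isolated. It is convenient to
measure the length $n$ of a word by the number
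$$x=\frac{n}{\sqrt{2q}}.$$

\begin{lemma}\label{comp}
If $n, N\geq1$ and $|x-\sqrt N|\leq1$, then
$$|f_n-a_N|\leq C\big(1+N^{3/2}q^{-1/2}\big).$$
\end{lemma}

\begin{proof}
Let a random word $w$ of length $n$ have $X$ chords, of which $Y$ are isolated
and $T=X-Y$ are not. Then
$$\alpha(D(w))\leq f(w)\leq\alpha(D(w))+T.$$
The law of $w$ is invariant under permutations of the positions. Therefore, given
$Y$, the diagram $D(w)$ is uniformly distributed among all families of $Y$
disjoint pairs of positions. Hence $\EE\alpha(D(w))=\EE a_Y$ and
$|f_n-\EE a_Y|\leq\EE T$.

A given pair of positions is a chord of $w$ with probability $1/q$. These events
are pairwise independent, because of two distinct pairs each has a position not
belonging to the other. Since $x\leq2\sqrt N$ and $|x^2-N|\leq3\sqrt N$, we obtain
$$|\EE X-N|=\Big|x^2-\frac n{2q}-N\Big|\leq5\sqrt N,\qquad
\Var X\leq\EE X\leq4N,$$
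$$\EE T\leq\binom n2\frac{2n}{q^2}\leq\frac{n^3}{q^2}\leq23\,N^{3/2}q^{-1/2}.$$
Thus $\EE|Y-N|\leq7\sqrt N+\EE T$. By Lemma \ref{lip},
$|\EE a_Y-a_N|\leq49+7\,\EE T$. Altogether $|f_n-a_N|\leq49+8\,\EE T$.
\end{proof}

\subsection{The constant $\gamma$}
We can now state the main theorem.

\begin{theor}\label{main}
There is a real number $\gamma$ such that for all $N\geq2$,
\begin{equation}\label{aN}
|a_N-\gamma\sqrt N|\leq CN^{1/4}\sqrt{\log N},
\end{equation}
and for every alphabet with involution having $q\geq2$ letters,
\begin{equation}\label{muq}
|\sqrt{2q}\,\mu-\gamma|\leq Cq^{-1/10}\sqrt{\log q}.
\end{equation}
\end{theor}

\begin{proof}
For $N\geq2$, set $b_N=a_N/\sqrt N$ and $\varepsilon(N)=N^{-1/4}\sqrt{\log N}$.
We first show that
\begin{equation}\label{window}
|\sqrt{2q}\,\mu-b_N|\leq C\varepsilon(N)\qquad\text{whenever }
N^{5/2}\leq q\leq N^5.
\end{equation}
Take $n=\lceil\sqrt{2qN}\,\rceil$. Then $|x-\sqrt N|\leq1$ and
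$\log2n\leq C\log N$. By Lemma \ref{comp}, $|f_n-a_N|\leq CN^{1/4}$, and so
$f_n\leq C\sqrt N$ by Lemma \ref{lip}. Corollary \ref{defect} gives
$$\mu n\leq f_n+17\sqrt{\mu n\log2n}\leq f_n+\mu n/2+145\log2n.$$
Therefore $\mu n\leq C\sqrt N$. Substituting this in Corollary \ref{defect}, we
obtain
$$|\mu n-a_N|\leq|\mu n-f_n|+|f_n-a_N|\leq CN^{1/4}\sqrt{\log N}.$$
The number $\mu n$ differs from $\mu\sqrt{2qN}$ by at most $1/2$. Division by
$\sqrt N$ yields (\ref{window}).

Suppose that $N\leq M\leq N^2$. An alphabet with $q=N^5$ letters satisfies the
assumption of (\ref{window}) both for $N$ and for $M$. Hence
$$|b_M-b_N|\leq C\big(\varepsilon(N)+\varepsilon(M)\big)\leq C\varepsilon(N).$$
For an arbitrary $M\geq N$, we apply this along the sequence $N,N^2,N^4,\dots$
and obtain
$$|b_M-b_N|\leq C\sum_{j\geq0}\varepsilon(N^{2^j})
=C\varepsilon(N)\sum_{j\geq0}2^{j/2}N^{-(2^j-1)/4}\leq C\varepsilon(N).$$
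Thus $b_N$ has a limit $\gamma$, and $|b_N-\gamma|\leq C\varepsilon(N)$. This is
(\ref{aN}).

If $q\geq6$, then $N=\lfloor q^{2/5}\rfloor\geq2$ and
$N^{5/2}\leq q<(N+1)^{5/2}\leq N^5$. Formula (\ref{muq}) follows from
(\ref{aN}) and (\ref{window}). For $q\leq5$ it holds after enlarging $C$.
\end{proof}

The length of the word and the size of the alphabet may also grow together.

\begin{corol}\label{joint}
If $x=n/\sqrt{2q}\geq2$, then
$$\Big|\frac{f_n}{x}-\gamma\Big|\leq
C\Big(\sqrt{\frac{\log x}{x}}+q^{-1/10}\sqrt{\log q}\Big).$$
If $q\to\infty$ and $x\to\infty$ in any manner, then for a random word $w$ of
length $n$ the ratio $f(w)/x$ converges to $\gamma$ in probability.
\end{corol}

\begin{proof}
Suppose that $x\leq q^{1/5}$ and set $N=\lfloor x^2\rfloor$. Then
$N^{5/2}\leq q$, so that Lemma \ref{comp} and (\ref{aN}) give
$f_n=\gamma x+O(\sqrt{x\log x})$. Suppose that $x>q^{1/5}$. Then
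$\log2n\leq C\log x$, and $\mu n=\sqrt{2q}\,\mu x\leq Cx$ by (\ref{muq}).
Corollary \ref{defect} gives $f_n=\sqrt{2q}\,\mu x+O(\sqrt{x\log x})$, and we
apply (\ref{muq}) once more. The last claim follows since
$\Var(f(w)/x)\leq2f_n/x^2\leq C/x$ by Lemma \ref{mom}.
\end{proof}

\subsection{Remarks}
1. Removing a chord from a diagram $D$ lowers $\alpha(D)$ by at most one, and
does so for at most $\alpha(D)$ chords. By (\ref{es}), a random diagram satisfies
$\Var\alpha(D)\leq a_N$. Hence $\alpha(D)/\sqrt N\to\gamma$ in probability. Closing
the segment into a circle, we obtain the description of $\gamma$ given in the
introduction.

2. The existence of $\lim a_N/\sqrt N$, without an error term, can also be
obtained by Hammersley's argument \cite{ha} for increasing subsequences.

\section{Bounds for $\gamma$}

\subsection{Poisson diagrams}
Let $\Pi$ be a Poisson process of intensity one on $\{(s,t):0\leq s<t\}$. We view
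its points as chords. The chords with both ends in $[0,L]$ form a diagram $\Pi_L$.
Their number $Y$ is a Poisson variable with mean $L^2/2$ and, given $Y$, the
diagram is random. Applying Lemma \ref{lip} with $N=\lceil L^2/2\rceil$, we obtain
$\EE\alpha(\Pi_L)=a_N+O(1)$. Therefore
\begin{equation}\label{pois}
\lim_{L\to\infty}\frac{\EE\alpha(\Pi_L)}{L}=\frac\gamma{\sqrt2}.
\end{equation}

\subsection{A lower bound}
We use the theorem of Logan--Shepp \cite{lo} and Vershik--Kerov \cite{vk} in the
following form. For a Poisson process of intensity one in a rectangle of area
$A$, the length of the longest decreasing chain, divided by $\sqrt A$, converges
to $2$ in probability as $A\to\infty$. We combine this with a threshold rule of
the kind used by Samuels and Steele \cite{ss} for the sequential selection of an
increasing subsequence. A greedy folding of words was analysed in \cite{gk}.

\begin{theor}\label{lower}
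$\gamma\geq3/\sqrt2>2.12$.
\end{theor}

\begin{proof}
We inspect the chords of $\Pi$ in the order of their right ends and select some
of them. A point of $[0,t]$ is \emph{free} at time $t$ if it lies in no segment
$[s',t']$ such that $(s',t')$ is a selected chord with $t'<t$. Let $h(t)$ be the
measure of the set of free points. If $s$ is free at time $t$, the \emph{depth} of
$(s,t)$ is the measure of the free part of $[s,t]$. We select $(s,t)\in\Pi$ if
$s$ is free at time $t$ and the depth is at most $1$. The selected chords form a
planar family.

The free set at time $t$ depends only on the chords ending before $t$, and depth
carries Lebesgue measure on this set to Lebesgue measure on $[0,h(t)]$. Thus $h$
grows with unit speed, and chords of depth $d$ are selected with intensity one for
$0\leq d\leq\min(1,h(t))$, each lowering $h$ by $d$. We may therefore generate the
times and depths of the selected chords as follows: take a Poisson process
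$\{(t_i,d_i)\}$ of intensity one on $[0,\infty)\times[0,1]$ and accept a point if
$d_i\leq h(t_i)$.

By the law of large numbers, $\sum_{t_i<t}d_i=(1/2+o(1))t$ almost surely. So
$h(t)\to\infty$ and only finitely many points are rejected. Consequently
$(1+o(1))L$ chords are selected by time $L$, and the free set $S\subset[0,L]$ has
measure $(1/2+o(1))L$.

Apply the same procedure to the chords with both ends in $[L,2L]$, and let $S'$ be
the resulting free set. The chords of $\Pi$ in $[0,L]\times[L,2L]$ are independent
of $S$ and $S'$. After closing up the gaps of $S$ and $S'$, those lying in
$S\times S'$ become a Poisson process in a rectangle of area $(1/4+o(1))L^2$. With
probability tending to one they contain a decreasing chain, that is, a family of
nested chords, of size $(1+o(1))L$. These chords have free ends and so cross no
selected chord. Thus $\EE\alpha(\Pi_{2L})\geq(3-o(1))L$, and the claim follows
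from (\ref{pois}).
\end{proof}

\subsection{An upper bound}
A planar subfamily of a diagram is \emph{saturated} if no further chord of the
diagram can be added to it. We apply the first moment method to saturated families
only. A similar refinement for increasing subsequences is due to
Kingman \cite{ki}.

\begin{theor}\label{upper}
$\gamma<3.58$.
\end{theor}

\begin{proof}
The ends of a planar family of $j$ chords in $[0,L]$ divide this segment into
$2j+1$ gaps. Group the gaps according to the smallest chord enclosing them, the
gaps enclosed by no chord forming one more group. We call these $j+1$ groups
\emph{faces}. The faces are the vertices of a rooted plane tree whose edges are
the chords, and a face with $k$ children consists of $k+1$ gaps. The pairing of
the ends is determined by the numbers of children $k_0,\dots,k_j$, listed in
depth-first order. Clearly $k_0+\dots+k_j=j$.

A chord with both ends in one face can be added to the family. If the face has
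total length $\ell$, then such chords fill a region of area $\ell^2/2$, and the
regions of different faces are disjoint. By the Mecke formula
\cite[Theorem 4.4]{lp}, the expected number of saturated subfamilies of $\Pi_L$
with $j$ chords is at most
$$E_j(L)=\sum\int_{0<y_1<\dots<y_{2j}<L}\ \prod_{i=0}^je^{-\ell_i^2/2}\,
dy_1\cdots dy_{2j}.$$
Here the sum runs over the planar pairings of the ends $y_1,\dots,y_{2j}$, and
$\ell_0,\dots,\ell_j$ are the lengths of the faces. A largest planar subfamily is
saturated, so that the probability of the event $\alpha(\Pi_L)=j$ is at most
$E_j(L)$.

Set $\theta=9/2$, $u=5/2$, and
$$c_k=\int_0^\infty\frac{\ell^k}{k!}\,e^{-\theta\ell-\ell^2/2}\,d\ell,\qquad
B=\sum_{k\geq0}c_ku^k=e^2\int_2^\infty e^{-y^2/2}\,dy=0.4213\ldots$$
Taking the lengths of the $2j+1$ gaps as new variables, we obtain
$$\int_0^\infty e^{-\theta L}E_j(L)\,dL
\leq\sum_{k_0+\dots+k_j=j}c_{k_0}\cdots c_{k_j}\leq u^{-j}B^{j+1}.$$
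Set $z=u/0.422$. Since $zB/u<1$, summation over $j$ shows that
$$\int_0^\infty e^{-\theta L}\,\EE z^{\alpha(\Pi_L)}\,dL<\infty.$$
On the other hand, by Jensen's inequality and (\ref{pois}),
$$\EE z^{\alpha(\Pi_L)}\geq\exp\big((\gamma/\sqrt2+o(1))L\log z\big).$$
Hence $\gamma\leq\sqrt2\,\theta/\log z$. As $\log z>1.779$, this gives
$\gamma<3.58$.
\end{proof}

\subsection{Remark}
In a random diagram with $N$ chords, the largest family of nested chords has about
$\sqrt{2N}$ members \cite{br}. The largest family of chords spanning disjoint
segments has about $2\sqrt{N/\pi}$ members \cite{jsw}. By Theorem \ref{lower},
general planar families are larger than both by a factor of at least $3/2$.

\section{Relations with free groups}

\subsection{The cancellation norm}
Let $\A$ consist of the generators of the free group $F_k$ and their inverses,
with $\bar a=a^{-1}$. Thus $q=2k$. For $g\in F_k$, let $\|g\|$ be the least number
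of conjugates of elements of $\A$ whose product is $g$. It is known that
$$\|g\|=n-2f(w)$$
for every word $w$ of length $n$ representing $g$, see \cite{bgkm}, \cite{gk}.
Therefore the constant of Gadgil and Krishnapur is $\lambda_k=1-2\mu(\A)$.

\begin{theor}\label{free}
For $k\geq2$,
$$\lambda_k=1-\frac\gamma{\sqrt k}+O\big(k^{-3/5}\sqrt{\log k}\,\big),
\qquad 2.12<\gamma<3.58.$$
If $g\in F_k$ is represented by a random word of length $n\geq 1$, then
$$0\leq\frac{\EE\|g\|}{n}-\lambda_k\leq25\sqrt{\frac{\log2n}{n}}.$$
\end{theor}

\begin{proof}
The first claim follows from (\ref{muq}) with $q=2k$ and from
Theorems \ref{lower} and \ref{upper}. The second follows from
Corollary \ref{defect}, since $\mu\leq1/2$.
\end{proof}

The number $\EE\|g\|$ is a finite average. So the second claim gives an algorithm
computing each $\lambda_k$ with any prescribed accuracy.

\subsection{Reduced words}
The same asymptotics holds on the spheres of $F_k$.

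\begin{corol}
Let $g$ be uniformly distributed among the reduced words of length $n$ in $F_k$.
If $k\to\infty$ and $n/\sqrt k\to\infty$, then $\sqrt k\,(1-\|g\|/n)$ converges
to $\gamma$ in probability.
\end{corol}

\begin{proof}
Read an infinite sequence of independent uniform letters, skipping every letter
which is inverse to the last letter kept. The first $n$ letters kept form a
uniformly distributed reduced word $v$. The first $n$ letters read form a random
word $w$. Let $K$ be the number of letters of $w$ which are skipped. Then
$\EE K\leq n/(2k)$.

Erasing these $K$ letters from $w$ gives the same word as erasing the last $K$
letters from $v$. By (\ref{selfb}), $|f(v)-f(w)|\leq K$. Here $x=n/(2\sqrt k)$, so
that $\EE K/x\leq1/\sqrt k$. It remains to apply Corollary \ref{joint} and to note
that $\sqrt k\,(1-\|v\|/n)=f(v)/x$.
\end{proof}

\end{document}
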